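\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}

\title{Overconfidence and sharp coverage thresholds for conjugate gradient Gaussian process posteriors}
\author{Claude}
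\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computation-aware Gaussian processes add the error of an unfinished linear solve to the posterior variance. When the solver is conjugate gradients, their credible intervals are commonly regarded as conservative. We show that their coverage can tend to zero even when the prior is correct. For a scale of priors that includes Brownian motion, we find the exact exponents of the iteration counts that separate overconfident, conservative and exact intervals. For general kernels, we prove that the error of the mean becomes arbitrarily large before the solver converges, and we give a recentring that controls it at every iteration.
\end{abstract}

\section{Introduction}

Let the data consist of inputs $x_1,\dots,x_n\in\mathcal X$ and responses
\begin{equation}\label{eq:model}
y_i=f(x_i)+\eps_i,\qquad \eps_i\sim^{iid}\mathcal N(0,1),
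\end{equation}
and give $f$ a centred Gaussian process (GP) prior. The posterior involves the inverse of an $n\times n$ matrix. Large-scale software avoids this inverse by running $m\ll n$ steps of the conjugate gradient method (CG), which needs only matrix-vector products \cite{G18}.

Wenger et al.\ \cite{W22} proposed to treat the remaining numerical error as a further source of uncertainty. Their \emph{computation-aware} posterior is centred at the CG iterate, and its variance is the exact posterior variance plus a nonnegative computational term. For this reason the method has been described as provably free of overconfidence \cite{W24}, and the usual criticism of it is that it is too conservative \cite{H25}.

A larger variance does not by itself give coverage, since the centre has moved too. Nor does Bayes' rule apply, because the CG directions depend on the responses. It has thus remained open whether these credible intervals cover the regression function, and how many iterations they need.

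We answer the first question in the negative, and settle the second at the level of exponents for a scale of priors with eigenvalues of order $j^{-p}$, $p>1$. Put
\begin{equation}\label{eq:thetac}
\theta_c=\min\Big\{\frac1{p+2},\ \frac{2p}{2p^2+5p-2}\Big\}.
\end{equation}
The first three results below concern these priors, and the last two concern general kernels.
\begin{enumerate}
\item If $0<\theta<\theta_c$, the coverage under the correct prior tends to \emph{zero} at almost all iterations $m\asymp n^\theta$.
\item If $\theta_c<\theta<1/p$ it tends to one, and if $m\gg n^{1/p}$ it tends to the nominal level. For Brownian motion the two thresholds are $n^{1/4}$ and $n^{1/2}$.
\item For $p\le2$, the error exceeds the reported uncertainty by a power of $n$ below the first threshold also for fixed smooth truths, including $f=0$.
\item For every bounded kernel and every nondegenerate truth, the error of the mean becomes arbitrarily large in the early iterations, while the reported variance stays bounded.
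\item After a change of centre that needs no further matrix-vector products, the in-sample Bayes risk is at most twice the average reported variance, for every kernel, design and iteration.
\end{enumerate}

The failure comes from the noise. It contributes about $n$ to the squared residual, and low-degree polynomials in the kernel matrix cannot remove it. The smallest attainable residual therefore stagnates, which forces the CG residual, and with it the fitted values, to blow up.

\textbf{Related work.} The closest results are those of Stankewitz and Szab\'o \cite{SS24} and Hegde et al.\ \cite{H25}. The former prove minimax contraction rates for CG and Lanczos posteriors after sufficiently many iterations. The latter prove calibration for solvers whose output is affine in the data, which excludes CG, and observe conservative behaviour of CG in experiments. The underlying probabilistic solver is studied in \cite{C19}. Poor predictions from truncated CG have been reported empirically \cite{P21}. We know of no earlier result on the coverage of the CG posterior.

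Several of our tools are classical. The relation between stagnation of the minimal residual and peaks of the CG residual is from \cite{B91,CG96}. CG is known to diverge on inconsistent singular systems \cite{K88}, and Theorem \ref{thm:div} is a statistical form of this. Upper bounds that combine deflation of large eigenvalues with Chebyshev-type polynomials are standard \cite{AL86}; see \cite{VY22} for power-law spectra. What is needed in addition here is a matching lower bound in the presence of noise, two-sided control of the reported variance, and a passage from norms to pointwise coverage.

\textbf{Organization.} Section \ref{sec:setup} defines the method and Section \ref{sec:results} states the results. Section \ref{sec:other} relates them to existing guarantees, and Section \ref{sec:disc} discusses their limits. All proofs are in Appendix \ref{sec:proofs}.

\section{Problem setup and computation-aware Gaussian process regression}\label{sec:setup}

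Write $\by=(y_1,\dots,y_n)^T$. We use two laws for the data. Under $P_{f_0}$, model \eqref{eq:model} holds with a fixed bounded function $f=f_0$. Under $\PP$, the function $f$ is first drawn from the prior, so that exact credible intervals have exactly their nominal coverage. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the norm of $L^2[0,1]$, and $\|g\|_n^2=n^{-1}\sum_ig(x_i)^2$.

\subsection{The conjugate gradient posterior}

Let $k$ be the prior covariance, $\bK=(k(x_i,x_j))_{i,j}$, $\bk(x)=(k(x,x_i))_i$ and $\bA=\bK+\mathbf I$. With $\ba=\bA^{-1}\by$, the exact posterior mean and variance are
$$
\nu_*(x)=\bk(x)^T\ba,\qquad \sigma_*^2(x)=k(x,x)-\bk(x)^T\bA^{-1}\bk(x).
$$
Let the columns of $\bS$ be a basis of the Krylov space $\cK_m=\mathrm{span}\{\by,\bK\by,\dots,\bK^{m-1}\by\}$, and set $\bC_m=\bS(\bS^T\bA\bS)^{-1}\bS^T$. Then $\ba_m=\bC_m\by$ is the $m$th CG iterate started at zero. The computation-aware posterior with CG actions \cite{W22}, or \emph{CG posterior}, has mean and variance
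$$
\nu_m(x)=\bk(x)^T\ba_m,\qquad \sigma_m^2(x)=k(x,x)-\bk(x)^T\bC_m\bk(x).
$$
Its computational variance is $\tau_m^2(x)=\sigma_m^2(x)-\sigma_*^2(x)$. Fix $\delta\in(0,1)$ and $z$ with $P(|\mathcal N(0,1)|\le z)=1-\delta$. The credible interval is
$$
I_m(x)=[\nu_m(x)-z\sigma_m(x),\ \nu_m(x)+z\sigma_m(x)].
$$

\subsection{Residual polynomials}

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\bK$, with orthonormal eigenvectors $\bv_j$. Put $a_j=1+\lambda_j$, $w_j=\langle\by,\bv_j\rangle$ and $\|\bu\|_{\bA}^2=\bu^T\bA\bu$. The error, residual, energy and minimal residual are
$$
\be_m=\ba-\ba_m,\qquad \br_m=\bA\be_m,\qquad \cE_m=\|\be_m\|_{\bA}^2,\qquad R_m=\min_{\bu\in\cK_m}\|\by-\bA\bu\|.
$$
Let $\cQ_m$ be the set of polynomials $Q$ of degree at most $m$ with $Q(-1)=1$. The vectors $\by-\bA\bu$, $\bu\in\cK_m$, are exactly the vectors $Q(\bK)\by$, $Q\in\cQ_m$. Since $\ba_m$ is the $\bA$-orthogonal projection of $\ba$ on $\cK_m$,
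\begin{equation}\label{eq:poly}
\cE_m=\min_{Q\in\cQ_m}\sum_jQ(\lambda_j)^2\frac{w_j^2}{a_j},\qquad R_m^2=\min_{Q\in\cQ_m}\sum_jQ(\lambda_j)^2w_j^2.
\end{equation}
In particular $\|\be_m\|^2\le\cE_m\le R_m^2$. The minimizing polynomials depend on the data only through the moduli $|w_j|$.

\section{Main results}\label{sec:results}

\subsection{Results for general kernels}

We start with four standard relations.

\begin{lemma}\label{lem:basic}
For every $m\ge1$ and $x\in\mathcal X$,
\begin{equation}\label{eq:tau}
\tau_m(x)=\min_{\bu\in\cK_m}\|\bA^{-1}\bk(x)-\bu\|_{\bA},\qquad |\nu_m(x)-\nu_*(x)|\le\cE_m^{1/2}\tau_m(x).
\end{equation}
If $R_m>0$, then
\begin{equation}\label{eq:peak}
\frac1{\|\br_m\|^2}=\frac1{R_m^2}-\frac1{R_{m-1}^2},\qquad \cE_m-\cE_{m+1}\ge\frac{\|\br_m\|^4}{\|\br_m\|_{\bA}^2}.
\end{equation}
\end{lemma}

By the first identity in \eqref{eq:peak}, the CG residual is large whenever $R_m$ is close to $R_{m-1}$. With noisy data this cannot be avoided.

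\begin{theorem}[Divergence]\label{thm:div}
Let $x_i\sim^{iid}G$, let $k$ and $f_0$ be bounded and measurable, and let $T$ be the integral operator of $k$ on $L^2(G)$. Suppose that $f_0,Tf_0,T^2f_0,\dots$ are linearly independent. Then there are constants $D_m\to\infty$ such that, for every fixed $m$,
$$
P_{f_0}\big(\|\nu_m-f_0\|_n\ge D_m\big)\to1\qquad\text{as }n\to\infty.
$$
\end{theorem}

The condition says that $f_0$ has components in infinitely many eigenspaces of $T$. It holds, for example, for almost every draw from a Mat\'ern or squared exponential prior on a cube of any dimension, with $G$ uniform. Since $\sigma_m^2(x)\le k(x,x)$, no fixed multiple of the reported standard deviation bounds the error.

Once the solver has converged the intervals are safe, even if the variance is still far from exact.

\begin{proposition}[A sufficient number of iterations]\label{prop:safe}
Suppose $\lambda_j\le C_0nj^{-p}$ for all $j$. There is $C=C(C_0,p)$ such that $\cE_m\le4n^{-4}\|\by\|^2$ whenever $m\ge C(n\log^2n)^{1/(p+2)}$. Hence, for any $z'\in(0,z)$, with $P_{f_0}$-probability tending to one,
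$$
I_m(x)\supseteq[\nu_*(x)-z'\sigma_*(x),\ \nu_*(x)+z'\sigma_*(x)]\qquad\text{for all such $m$ and all }x.
$$
\end{proposition}

For fewer iterations one can change the centre. Define
\begin{equation}\label{eq:recentre}
\tilde\nu_m(x)=\bk(x)^T\tilde\ba_m,\qquad \tilde\ba_m\in\arg\min_{\bu\in\cK_m}\big\{\|\by-\bK\bu\|^2+\bu^T\bK\bu\big\}.
\end{equation}
This uses only the products $\bK\bS$ that CG has already formed. The estimator itself is not new. It is the variational mean of Titsias \cite{T09} with inducing variables $\bS^T(f(x_i))_i$, and it is closely related to the methods of \cite{BK10,BH20}. We pair it with the variance $\sigma_m^2$.

\begin{proposition}[Recentring]\label{prop:recentre}
For every kernel, every fixed design and every $m\ge1$,
$$
\EE\|\tilde\nu_m-f\|_n^2\le2\inf_{\by}\|\sigma_m\|_n^2.
$$
\end{proposition}

\subsection{Fixed design with sine series priors}\label{sec:sine}

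Take $\mathcal X=[0,1]$, $N=n+1/2$ and $x_i=i/N$. For $p>1$, consider the prior with covariance
\begin{equation}\label{eq:prior}
k(x,x')=\sum_{j\ge1}\frac{\phi_j(x)\phi_j(x')}{(\pi(j-1/2))^{p}},\qquad \phi_j(x)=\sqrt2\sin((j-1/2)\pi x).
\end{equation}
It has the eigenvalue decay of a Mat\'ern process of smoothness $(p-1)/2$, and $p=2$ gives Brownian motion. For an independent test point $X\sim U[0,1]$, define the coverage and its average over a block of iterations by
$$
q_m=\PP\big(f(X)\in I_m(X)\big),\qquad \bar q_M=\frac1M\sum_{M<m\le2M}q_m.
$$

\begin{theorem}[Coverage]\label{thm:coverage}
Consider the prior \eqref{eq:prior}, let $\theta_c$ be given by \eqref{eq:thetac}, and let $M=\lceil n^\theta\rceil$. As $n\to\infty$:
\begin{itemize}
\item[(i)] (Overconfident phase) If $0<\theta<\theta_c$, then $\bar q_M\to0$. If $0<\theta<2p/(3p^2+5p-2)$, then moreover $\max_{M<m\le2M}q_m\to0$.
\item[(ii)] (Conservative phase) If $\theta_c<\theta<1/p$, then $\bar q_M\to1$. If $1/(p+2)<\theta<1/p$, then moreover $\min_{M<m\le2M}q_m\to1$.
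\item[(iii)] (Exact phase) If $m\le n$ and $m/n^{1/p}\to\infty$, then $q_m\to1-\delta$.
\end{itemize}
\end{theorem}

Part (i) holds for every $\delta$, so enlarging the intervals by a constant factor does not help. In both (i) and (ii) the intervals have length $m^{(1-p)/2}$ up to logarithmic factors. This exceeds the exact length, of order $n^{(1-p)/(2p)}$, by a power of $n$. In the first phase the intervals are thus much longer than the exact ones and still miss.

\begin{remark}[The threshold]
Let $\kappa=nm^{-p-2}$ be the smallest eigenvalue scale that $m$ iterations resolve, and let $J=m^{1+2/p}$ be the order of the number of eigenvalues above it. The proofs show that, while $\kappa\gg1$, coverage is decided by whether $J\kappa^2$ is larger or smaller than $m^2$. The two terms in \eqref{eq:thetac} correspond to $\kappa=1$ and $J\kappa^2=m^2$.
\end{remark}

The failure is not caused by the roughness of prior draws.

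\begin{theorem}[Fixed truths]\label{thm:freq}
Consider \eqref{eq:prior} with $1<p\le2$. Let $0<\theta<1/(p+2)$, $M=\lceil n^\theta\rceil$, and let $f_0$ be bounded. There is $c>0$ such that, with $P_{f_0}$-probability tending to one,
$$
\|\nu_m-\nu_*\|_2\ge n^c\sup_x\sigma_m(x)\qquad\text{for all but $o(M)$ of the iterations }M<m\le2M.
$$
If $f_0$ belongs to the reproducing kernel Hilbert space of $k$, the same holds for $\|\nu_m-f_0\|_2$.
\end{theorem}

So the exponent in Proposition \ref{prop:safe} cannot be lowered when $p\le2$. Finally, recentring removes the first phase.

\begin{theorem}[Coverage after recentring]\label{thm:recentre}
Consider \eqref{eq:prior} and let $\tilde q_m=\PP(|f(X)-\tilde\nu_m(X)|\le z\sigma_m(X))$. Uniformly over $\lceil n^\theta\rceil<m\le2\lceil n^\theta\rceil$, we have $\tilde q_m\to1$ if $0<\theta<1/p$, and $\tilde q_m\to1-\delta$ if $1/p<\theta<1$.
\end{theorem}

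\section{Connections with other guarantees}\label{sec:other}

Our results do not contradict the worst-case bound in \cite[Theorem 2]{W22}. That bound multiplies the predictive standard deviation by the norm of a function interpolating the noisy responses, in the Hilbert space of the kernel $k(x,x')+1\{x=x'\}$. This norm is at least $(\by^T\bA^{-1}\by)^{1/2}$, which is of order $\sqrt n$ under $\PP$. The bound therefore says nothing about intervals with a fixed quantile $z$.

If the columns of $\bS$ are chosen without looking at $\by$, then $(\nu_m,\sigma_m^2)$ is the conditional law of $f(x)$ given $\bS^T\by$, and $q_m=1-\delta$ for every $m$. This covers eigenvector actions, for instance. The first two phases of Theorem \ref{thm:coverage} are thus entirely due to the dependence of $\cK_m$ on the responses. The second phase is a rigorous instance of the conservative behaviour described in \cite{H25}.

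\section{Discussion}\label{sec:disc}

The CG posterior passes through an overconfident, a conservative and an exact phase. In practice, one can guard against the first either by using the centre \eqref{eq:recentre} or by iterating until $\|\br_m\|$ is small on the scale of the noise standard deviation. The latter suffices by \eqref{eq:tau}, since $\cE_m\le\|\br_m\|^2$.

Our analysis assumes exact arithmetic, fixed hyperparameters and no preconditioner. The sharp exponents are proved for the priors \eqref{eq:prior}. They use the spacing of the eigenvalues as well as their decay, and may differ for clustered spectra. We do not treat the boundary cases $\theta=\theta_c$ and $\theta=1/p$. For $2p/(3p^2+5p-2)\le\theta\le1/(p+2)$, Theorem \ref{thm:coverage} leaves room for a vanishing fraction of exceptional iterations, and we do not know whether they occur.

\appendix
\section{Proofs}\label{sec:proofs}

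The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$ and may change from line to line. We abbreviate ``with probability tending to one'' to ``whp''. We will repeatedly use the deflation polynomial
$$
V_l(t)=\prod_{i\le l}\frac{\lambda_i-t}{\lambda_i+1}\in\cQ_l,\qquad l\le n.
$$
It vanishes at $\lambda_1,\dots,\lambda_l$ and takes values in $[0,1]$ at the other eigenvalues. Under $\PP$, the variables $\xi_j=w_j/\sqrt{a_j}$ are independent standard normal.

\subsection{Results for general kernels}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The matrix $\bC_m\bA$ is the $\bA$-orthogonal projection on $\cK_m$, so Pythagoras' theorem gives the formula for $\tau_m$. Since $\be_m$ is $\bA$-orthogonal to $\cK_m$, we have $\bk(x)^T\be_m=(\bA^{-1}\bk(x)-\bu)^T\bA\be_m$ for every $\bu\in\cK_m$. Cauchy--Schwarz completes \eqref{eq:tau}.

The residuals satisfy $\br_l\in\cK_{l+1}$ and $\br_l\perp\cK_l$, where $\br_0=\by$. Hence $\br_0,\dots,\br_m$ are nonzero and orthogonal, and their affine hull is $\by-\bA\cK_m$. Minimizing the norm over this hull gives $R_m^{-2}=\sum_{l\le m}\|\br_l\|^{-2}$. For the last inequality, minimize $\|\be_m-t\br_m\|_{\bA}^2$ over $t$ and use $\ba_m+t\br_m\in\cK_{m+1}$.
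\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
For $l\ge1$, the quantity $n^{-1}\by^T(\bK/n)^l\by$ is a V-statistic of order $l+1$. Its terms with a repeated index contribute $O(1/n)$ in $L^1$, so it converges in probability to $\langle f_0,T^lf_0\rangle_{L^2(G)}$. For $l=0$ the limit is $\|f_0\|_{L^2(G)}^2+1$. Since $\bA/n=\bK/n+\mathbf I/n$, the quadratic form $g\mapsto n^{-1}\|g(\bA/n)\by\|^2$ on polynomials of degree at most $m$ converges in probability to
$$
g\mapsto g(0)^2+\|g(T)f_0\|_{L^2(G)}^2.
$$
The limit is positive definite by assumption. The minimum of a positive definite form subject to $g(0)=1$ is continuous in its coefficients. So $R_m^2/n$ converges in probability to the constrained minimum $\rho_m$ of the limit form.

The sequence $\rho_m$ is nonincreasing and at least $1$, whence $d_m=\rho_m^{-1}-\rho_{m-1}^{-1}\to0$. By \eqref{eq:peak}, for fixed $m$ we have $\|\br_m\|^2/n\ge(d_m+1/m)^{-1}$ whp. Writing $\mathbf f_0=(f_0(x_i))_i$ and $\boldsymbol\eps=(\eps_i)_i$,
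$$
\bK\ba_m-\mathbf f_0=\boldsymbol\eps-\br_m-\ba_m,\qquad \|\ba_m\|\le\|\ba_m\|_{\bA}\le\|\ba\|_{\bA}\le\|\by\|.
$$
Since $\|\boldsymbol\eps\|+\|\by\|\le C\sqrt n$ whp, we may take $D_m=(d_m+1/m)^{-1/2}-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:safe}]
We may assume $m\le n$, as $\cE_n=0$. Let $l=\lfloor m/2\rfloor$ and $b=C_0nl^{-p}$. The Chebyshev polynomial of degree $l$ for $[0,b]$, normalized to equal $1$ at $-1$, is bounded on $[0,b]$ by $2\exp(-2l/\sqrt{1+b})$. Multiplying it by $V_l$ and using \eqref{eq:poly} gives
$$
\cE_m\le4\|\by\|^2\exp(-4l/\sqrt{1+b}).
$$
For $C$ large, $l/\sqrt{1+b}\ge\log n$. This proves the first claim, and shows that $z'^2+\cE_m\le z^2$ whp. If $|t-\nu_*(x)|\le z'\sigma_*(x)$, then by \eqref{eq:tau} and Cauchy--Schwarz,
$$
|t-\nu_m(x)|\le z'\sigma_*(x)+\cE_m^{1/2}\tau_m(x)\le(z'^2+\cE_m)^{1/2}\sigma_m(x),
$$
which gives the inclusion.
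\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recentre}]
Again assume $m\le n$. Up to a constant, the criterion in \eqref{eq:recentre} equals $(\bu-\ba)^T\bK\bA(\bu-\ba)$. Since $\bK^2\preceq\bK\bA$,
\begin{equation}\label{eq:tildeE}
\|\bK(\tilde\ba_m-\ba)\|^2\le\tilde\cE_m:=\min_{Q\in\cQ_m}\sum_j\lambda_jQ(\lambda_j)^2\xi_j^2.
\end{equation}
Take $Q=V_m$. As $f-\nu_*$ is centred and independent of $\by$,
$$
n\,\EE\|\tilde\nu_m-f\|_n^2\le\sum_j\frac{\lambda_j}{a_j}+\sum_{j>m}\lambda_j.
$$
On the other hand, $\bA^{1/2}\bC_m\bA^{1/2}$ is an orthogonal projection of rank at most $m$, so $\mathrm{tr}(\bK\bC_m\bK)\le\sum_{j\le m}\lambda_j^2/a_j$. Hence, for every $\by$,
$$
n\|\sigma_m\|_n^2\ge\sum_{j\le m}\frac{\lambda_j}{a_j}+\sum_{j>m}\lambda_j.
$$
The right side dominates each of the two sums in the previous display.
\end{proof}

\subsection{Sine series priors}

From now on we are in the setting of Section \ref{sec:sine}. The vectors $\bv_j=N^{-1/2}(\phi_j(x_i))_{i\le n}$, $j\le n$, are an orthonormal basis of $\R^n$ \cite[Lemma A.1]{TR23}. By aliasing, as in \cite{SV15}, they diagonalize $\bK$ for every $p$.

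\begin{lemma}[Spectrum]\label{lem:spec}
The $\bv_j$ are eigenvectors of $\bK$, with strictly decreasing eigenvalues $\lambda_j\asymp nj^{-p}$ such that
\begin{equation}\label{eq:gaps}
\lambda_j-\lambda_{j+1}\lesssim\lambda_j/j\quad(j<n),\qquad \lambda_i-\lambda_j\gtrsim\lambda_i(j-i)/j\quad(i<j\le n/2).
\end{equation}
Moreover $\bk(x)^T\bv_j=N^{-1/2}\lambda_j\psi_j(x)$, where $\|\psi_j\|_\infty\le\sqrt2$, $\|\psi_j\|_2\le1$ and $\|\psi_j-\phi_j\|_\infty\lesssim(j/n)^p$. Each of the families $(\psi_j)$ and $(\psi_j-\phi_j)$ is orthogonal in $L^2[0,1]$. Finally, $\sup_x\sigma_*^2(x)\lesssim n^{1/p-1}$, and $\sigma_*^2(x)\asymp n^{1/p-1}$ for each fixed $x\in(0,1)$.
\end{lemma}

\begin{proof}
Write $\varphi_u(x)=\sqrt2\sin(u\pi x)$ and $u_j=j-1/2$. On the grid, $\varphi_{u+2N}=\varphi_u$ and $\varphi_N=0$. Every positive half-integer is either an odd multiple of $N$ or equals $|u_j+2Nl|$ for exactly one pair $j\le n$, $l\in\mathbb Z$. Grouping the terms of \eqref{eq:prior} accordingly gives
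$$
\bk(x)^T\bv_j=\sqrt N\sum_{l\in\mathbb Z}\frac{\varphi_{u_j+2Nl}(x)}{|\pi(u_j+2Nl)|^{p}}.
$$
Evaluating on the grid shows that $\lambda_j=\lambda(u_j)$, where $\lambda(u)=N\sum_l|\pi(u+2Nl)|^{-p}$, so $\lambda_j\asymp nj^{-p}$. Thus $\psi_j$ is a convex combination of the $\varphi_{u_j+2Nl}$ in which the terms $l\ne0$ have total weight $O((j/n)^p)$. Different $j$ involve disjoint sets of frequencies. This proves the claims on $\psi_j$.

For $0<u<N$,
$$
-\lambda'(u)=pN\pi^{-p}\big\{u^{-p-1}-(2N-u)^{-p-1}+(2N+u)^{-p-1}-\cdots\big\}
$$
is an alternating series with decreasing terms. It is therefore positive and $\lesssim nu^{-p-1}$, and it is $\gtrsim nu^{-p-1}$ for $u\le N/2$. Integration gives \eqref{eq:gaps}.

Next,
$$
\sigma_*^2(x)=\big\{k(x,x)-\bk(x)^T\bK^{-1}\bk(x)\big\}+\frac1N\sum_j\frac{\lambda_j}{a_j}\psi_j(x)^2.
$$
The term in braces is the least mean squared error of a linear predictor of $f(x)$ from $(f(x_i))_i$. Interpolation by $\phi_1,\dots,\phi_n$ reproduces these functions and maps every other $\phi_l$ to $0$ or to some $\pm\phi_j$. So this term lies between $0$ and $C\sum_{l>n}l^{-p}\lesssim n^{1-p}\le n^{1/p-1}$. The second term is $\lesssim n^{1/p-1}$. For the lower bound, retain the indices $j\le n^{1/p}$ and use the following fact. For fixed $x\in(0,1)$ and an interval of indices $\mathcal J$ with $|\mathcal J|\to\infty$ and $\max\mathcal J=o(n)$,
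\begin{equation}\label{eq:avg}
\sum_{j\in\mathcal J}\psi_j(x)^2=(1+o(1))|\mathcal J|.
\end{equation}
This holds because $\phi_j(x)^2=1-\cos((2j-1)\pi x)$ and the cosines have bounded partial sums.
\end{proof}

Unless stated otherwise, $M=\lceil n^\theta\rceil$ with $0<\theta<1$. Set
$$
\ell=\lceil\log^2n\rceil,\qquad J=M^{1+2/p},\qquad \kappa=nM^{-p-2}=nJ^{-p}.
$$
Under either law the $w_j$ are independent Gaussian variables with variances at least $\max(1,\lambda_j^\beta)$, where $\beta=1$ under $\PP$ and $\beta=0$ under $P_{f_0}$. Union bounds and the law of large numbers show that whp:
\begin{itemize}
\item[(G1)] $\|\by\|\le n$ and $\min_j|w_j|\ge n^{-2}$;
\item[(G2)] any $\ell$ consecutive indices include one with $w_j^2\ge\lambda_j^\beta$;
\item[(G3)] $\sum_{j:\lambda_j\le1}w_j^2\ge(1-o(1))n$.
\end{itemize}

\begin{lemma}[Reported variance]\label{lem:var}
Let $M$ be any sequence with $n^{\theta_0}\le M\le n$ for some $\theta_0>0$. Under either law, whp, for all $m\ge M$,
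\begin{equation}\label{eq:varup}
\sup_x\tau_m^2(x)\lesssim M^{1-p},\qquad \|\br_m\|_{\bA}^2\lesssim(1+nM^{-p})\|\br_m\|^2.
\end{equation}
If $M=\lceil n^\theta\rceil$ with $0<\theta<1/p$ and $x\in(0,1)$ is fixed, then under $\PP$, whp,
\begin{equation}\label{eq:varlow}
\tau_m^2(x)\gtrsim(\ell M)^{1-p}\qquad\text{for all }m\le2M.
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $C_1$ with $\lambda_{C_1j}\le\lambda_j/2$ whenever $C_1j\le n$. For a small constant $c_1$, put $j_1=\lfloor c_1M\rfloor$ and $j_2=C_1j_1\le M/2$. For $j\le j_1$ define the polynomial, of degree less than $M$,
$$
U_j(t)=\Big(\frac t{\lambda_j}\Big)^{\lfloor M/2\rfloor}\prod_{i\le j_2,\,i\ne j}\frac{\lambda_i-t}{\lambda_i-\lambda_j}.
$$
It equals $1$ at $\lambda_j$ and vanishes at the other $\lambda_i$, $i\le j_2$. For $0\le t\le\lambda_{j_2}$, \eqref{eq:gaps} gives
$$
|U_j(t)|\le2^{-\lfloor M/2\rfloor}\frac{(Cj_2)^{j_2-1}}{(j-1)!\,(j_2-j)!}\le2^{-\lfloor M/2\rfloor}(2eC)^{j_2}\le2^{-M/4},
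$$
provided $c_1$ is small enough. By (G1), the vector $U_j(\bK)\by/w_j\in\cK_M$ is then within distance $n^32^{-M/4}$ of $\bv_j$. This is smaller than any power of $n^{-1}$.

In \eqref{eq:tau}, approximate the first $j_1$ components of $\bA^{-1}\bk(x)$ by these vectors. Up to a negligible error, $\tau_m^2(x)$ is at most $N^{-1}\sum_{j>j_1}\lambda_j^2\psi_j(x)^2/a_j\lesssim M^{1-p}$. Since $\br_m\perp\cK_M$, we also have $|\langle\br_m,\bv_j\rangle|\le n^32^{-M/4}\|\br_m\|$ for $j\le j_1$. Hence $\|\br_m\|_{\bA}^2\le(a_{j_1}+o(1))\|\br_m\|^2$. This proves \eqref{eq:varup}.

For \eqref{eq:varlow} it suffices to take $m=2M$. Let $\mathcal J=\{j:\ell M<j\le2\ell M\}$ and $g=(a_j^{-1/2}\bk(x)^T\bv_j)_{j\in\mathcal J}$. On $\mathcal J$ we have $\lambda_j\ge1$, so by \eqref{eq:avg},
$$
\max_jg_j^2\lesssim(\ell M)^{-p},\qquad \|g\|^2\asymp(\ell M)^{1-p}.
$$
Let $\Pi$ be the orthogonal projection of $\R^{\mathcal J}$ on $\{(a_j^{1/2}Q(\lambda_j)|w_j|)_{j\in\mathcal J}:\deg Q<2M\}$, and put $g'_j=\mathrm{sign}(w_j)g_j$. Dropping the coordinates outside $\mathcal J$ in \eqref{eq:tau} gives $\tau_{2M}^2(x)\ge\|g\|^2-\|\Pi g'\|^2$. Under $\PP$ the signs are independent, uniform, and independent of the moduli. Therefore
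$$
\EE\|\Pi g'\|^2=\EE\sum_j\Pi_{jj}g_j^2\le2M\max_jg_j^2\lesssim\|g\|^2/\ell,
$$
and Markov's inequality finishes the proof.
\end{proof}

The next two lemmas use the Fej\'er polynomial $F_{l,b}$ of degree $l-1$, defined by
$$
F_{l,b}(b\sin^2\vartheta)=\frac{\sin^2(l\vartheta)}{l^2\sin^2\vartheta}.
$$
It equals $1$ at $0$ and has all its zeros in $(0,b]$. Thus
\begin{equation}\label{eq:fejer}
F_{l,b}(-1)\ge1,\qquad 0\le F_{l,b}(t)\le\min\Big\{1,\frac b{l^2t}\Big\}\quad\text{on }[0,b].
\end{equation}

\begin{lemma}[Upper bounds]\label{lem:up}
Under $\PP$ we have $\EE\cE_M\lesssim J\kappa^2$, $\EE\tilde\cE_M\lesssim J\kappa$ and $R_M^2\le(1+o_{\PP}(1))n$.
\end{lemma}

\begin{proof}
Let $l=\lfloor M/4\rfloor$ and $F=F_{l,\lambda_l}/F_{l,\lambda_l}(-1)$, and note that $\lambda_l/l^2\asymp\kappa$. The polynomials $Q_1=V_lF$ and $Q_2(t)=-tV_l(t)F(t)^2$ belong to $\cQ_M$. By \eqref{eq:fejer},
$$
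|Q_1(\lambda_j)|\le1,\qquad \lambda_jQ_1(\lambda_j)^2\lesssim\min(\lambda_j,\kappa),\qquad Q_2(\lambda_j)^2\lesssim\min(\lambda_j,\kappa)^2.
$$
Splitting the sum at $j=J$ shows that $\sum_j\min(\lambda_j,\kappa)^r\lesssim J\kappa^r$ for $r=1,2$. Use $Q_2$ in \eqref{eq:poly} and $Q_1$ in \eqref{eq:tildeE} to get the first two bounds. For the third, $R_M^2\le\sum_j\xi_j^2+\sum_j\lambda_jQ_1(\lambda_j)^2\xi_j^2$, and $J\kappa=nJ^{1-p}=o(n)$.
\end{proof}

The following lower bound is the main step. A residual polynomial must either leave the noise untouched, or fall so steeply near zero that it is large on many eigenvalues.

\begin{lemma}[Lower bound]\label{lem:low}
Let $0<\theta<1/(p+2)$ and fix $\gamma\in(0,1)$. Under either law, whp,
$$
R_{2M}^2\ge\min\big\{(1-\gamma)^3n,\ \ell^{-C}J\kappa^{2+\beta}\big\}.
$$
\end{lemma}

\begin{proof}
Let $Q\in\cQ_{2M}$ attain $R_{2M}$. If $|Q|\ge1-\gamma$ on $[0,1]$, the claim follows from (G3). So assume that $|Q(t_0)|<1-\gamma$ for some $t_0\in[0,1]$. Put $b=\lambda_{\ell^2M}$ and $\eta=b/M^2\asymp\ell^{-2p}\kappa$, so that $\eta\to\infty$. Define
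$$
H(t)=Q(t)F_{M,b}(t)(1-t/b)^{21M},\qquad H^*=\max_{[-1,b]}|H|.
$$
The degree of $H$ is at most $24M$. We use the inequalities of Markov, Chebyshev and Bernstein for polynomials \cite[Chapter 5]{BE95}.

\emph{The maximum is large.} We have $H(-1)\ge1$ and $|H(t_0)|<1-\gamma$, so $|H'|\ge\gamma/2$ somewhere in $[-1,1]$. Markov's inequality gives $|H'|\le2(24M)^2H^*/(b+1)$ on $[-1,b]$. Hence $H^*\gtrsim\eta$.

\emph{It is attained in $[-1,b/2]$.} Let $H_0=\max_{[0,b/4]}|QF_{M,b}|$. Since $QF_{M,b}$ has degree at most $3M$, Chebyshev's growth bound gives $|QF_{M,b}|\le14^{3M}H_0$ on $[0,b]$. As $(3/2)^7>14$, on $[b/2,b]$ we have
$$
|H|\le14^{3M}2^{-21M}H_0<(3/4)^{21M}H_0\le H^*.
$$

\emph{The polynomial is large on an interval.} Write $t=-1+(b+1)\sin^2\vartheta$, and let $\vartheta_*\in[0,\pi/4+o(1)]$ correspond to a maximum point. As a function of $\vartheta$, $H$ is a trigonometric polynomial of degree at most $48M$. By Bernstein's inequality, $|H|\ge H^*/2$ for
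$$
\vartheta_*+\frac1{192M}\le\vartheta\le\vartheta_*+\frac1{96M}.
$$
The corresponding interval $[t_1,t_2]$ satisfies
$$
\eta\lesssim t_1\asymp t_2\le b,\qquad t_2-t_1\asymp\sqrt{bt_1}/M=\sqrt{\eta t_1}.
$$
On this interval \eqref{eq:fejer} gives $|Q(t)|\ge|H(t)|\,t/\eta\gtrsim t_1$.

\emph{The interval contains many eigenvalues.} It lies inside $[\lambda_n,\lambda_1]$. By \eqref{eq:gaps}, the gaps between eigenvalues of order $t_1$ are $\lesssim t_1(t_1/n)^{1/p}$. So the interval contains at least $cL-1$ consecutive eigenvalues, where
$$
L=(n/t_1)^{1/p}(\eta/t_1)^{1/2}\ge(n/b)^{1/p}/M\gtrsim\ell^2.
$$
By (G2), at least $cL/\ell$ of them have $w_j^2\ge t_1^\beta$. Consequently
$$
R_{2M}^2\gtrsim\ell^{-1}Lt_1^{2+\beta}=\ell^{-1}n^{1/p}\eta^{1/2}t_1^{3/2+\beta-1/p}\gtrsim\ell^{-1}(n/\eta)^{1/p}\eta^{2+\beta},
$$
since the exponent of $t_1$ is positive. The claim follows from $\eta\asymp\ell^{-2p}\kappa$ and $(n/\kappa)^{1/p}=J$.
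\end{proof}

We now express the error in the sine basis. Put
$$
B_m=N^{-1/2}\|\bK\be_m\|,\qquad c_{mj}=\lambda_j\langle\be_m,\bv_j\rangle/\|\bK\be_m\|,
$$
so that $\sum_jc_{mj}^2=1$. For $m<n$ we have $\be_m\ne0$ almost surely, because the eigenvalues are distinct and no $w_j$ vanishes. By Lemma \ref{lem:spec},
\begin{equation}\label{eq:decomp}
\nu_*-\nu_m=B_m\sum_jc_{mj}\psi_j=B_m\Big(\sum_jc_{mj}\phi_j+\Delta_m\Big),\qquad \|\Delta_m\|_2\lesssim n^{1-p}\frac{\|\be_m\|}{\|\bK\be_m\|}.
\end{equation}

\begin{lemma}[Size of the error]\label{lem:size}
Let $0<\theta<1/(p+2)$, and let $m$ be uniform on $\{M+1,\dots,2M\}$ and independent of the data. Under either law, whp, $\|\Delta_m\|_2=o(1)$ and
$$
B_m^2\ge\ell^{-C}M^{1-p}\min\{M^p,\ J\kappa^{1+\beta}/M^2\}.
$$
If $0<\theta<2p/(3p^2+5p-2)$, then for every deterministic sequence $m\in(M,2M]$ we have $\|\Delta_m\|_2\to0$ and $B_m\to\infty$ in $\PP$-probability.
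\end{lemma}

\begin{proof}
By \eqref{eq:peak},
\begin{equation}\label{eq:telescope}
\sum_{M<m\le2M}\frac{R_m^2}{\|\br_m\|^2}=\sum_{M<m\le2M}\Big(1-\frac{R_m^2}{R_{m-1}^2}\Big)\le\log\frac{R_M^2}{R_{2M}^2}.
\end{equation}
By (G1) and Lemma \ref{lem:low}, whp $R_M\le n$ and $R_{2M}\ge1$, so the right side is at most $2\log n$. Then $\|\br_m\|^2\ge(M/\ell)R_m^2$ for all but a fraction $2\ell^{-1}\log n=o(1)$ of the iterations. For these, $\|\be_m\|\le R_m=o(\|\br_m\|)$. As $\bK\be_m=\br_m-\be_m$, we get $\|\Delta_m\|_2=o(1)$ and $B_m^2\gtrsim MR_{2M}^2/(\ell n)$. Insert Lemma \ref{lem:low} and use $n=M^{p+2}\kappa$.

Under the stronger condition on $\theta$, the ratio $J\kappa^3/n=n^2M^{-(3p^2+5p-2)/p}$ grows like a power of $n$. Lemma \ref{lem:low} with $\gamma$ arbitrarily small, together with Lemma \ref{lem:up}, shows that $R_M^2/n$ and $R_{2M}^2/n$ both tend to $1$ in probability. The whole sum in \eqref{eq:telescope} then tends to zero. Thus $\|\br_m\|/R_m\to\infty$ for every $m$ in the block, and we conclude as before.
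\end{proof}

To pass from the norm of the error to its value at the test point, we need a small-ball bound that is uniform in the coefficients.

\begin{lemma}[Anti-concentration]\label{lem:anti}
Let $s_j$ be independent uniform signs, independent of $X\sim U[0,1]$. Then
$$
\omega(u):=\sup_n\ \sup_{c\in\R^n,\,\|c\|=1}P\Big(\Big|\sum_js_jc_j\phi_j(X)\Big|\le u\Big)\to0\qquad\text{as }u\to0.
$$
\end{lemma}

\begin{proof}
We use two known inequalities, each with an absolute constant $C$. The first is the Tur\'an--Nazarov inequality \cite{N94}: a trigonometric polynomial $g$ with $r$ nonzero coefficients $\hat g_l$ satisfies $\sum_l|\hat g_l|\le(C/|W|)^{r-1}\sup_W|g|$ for every subset $W$ of the circle of measure $|W|>0$. The second is Esseen's form of the Kolmogorov--Rogozin inequality \cite{E68}: for real $b_j$,
$$
P\Big(\Big|\sum_js_jb_j\Big|\le u\Big)\le C\Big(\sum_j\min(1,b_j^2/u^2)\Big)^{-1/2}.
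$$
Fix an integer $L$ and let $u\le1/2$. Call the $L$ terms with the largest $|c_j|$ the head, and the rest the tail.

Suppose first that $\sum_{\rm tail}c_j^2\le u$. By Chebyshev's inequality, the tail exceeds $u^{1/4}$ in modulus with probability at most $\sqrt u$. Given the signs, the head is a trigonometric polynomial in $\pi X/2$ with at most $2L$ coefficients, whose moduli sum to at least $1$. By Tur\'an--Nazarov, its modulus is at most $2u^{1/4}$ with probability at most $C(2u^{1/4})^{1/(2L-1)}$, once $u$ is small.

Suppose next that $\sum_{\rm tail}c_j^2>u$, and put $g_j=\min(1,Lc_j^2/u)$. Then $\sum_jg_j\ge L$: either $g_j=1$ throughout the head, or $g_j=Lc_j^2/u$ throughout the tail. Call $j$ bad if $|\phi_j(X)|<\sqrt{uL}$. Since $|\phi_j(X)|$ has the law of $\sqrt2\sin(\pi X/2)$, each $j$ is bad with probability at most $\sqrt{uL}$. So, with probability at least $1-2\sqrt{uL}$, the bad indices carry at most half of $\sum_jg_j$. All other indices satisfy $\min(1,c_j^2\phi_j(X)^2/u^2)\ge g_j$. Esseen's inequality, applied given $X$, now bounds the probability in question by $2\sqrt{uL}+CL^{-1/2}$.

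Together the two cases give $\limsup_{u\to0}\omega(u)\le CL^{-1/2}$, and $L$ is arbitrary.
\end{proof}

If $\theta<1/p$, then Lemmas \ref{lem:spec} and \ref{lem:var} give, whp and for all $m\ge M$,
\begin{equation}\label{eq:widths}
\sup_x\sigma_*^2(x)\le n^{-c}M^{1-p},\qquad \sup_x\sigma_m^2(x)\lesssim M^{1-p}.
\end{equation}
Under $\PP$, the ratio $(f(X)-\nu_*(X))/\sigma_*(X)$ is standard normal. Statements proved for each fixed $x\in(0,1)$ transfer to $X$ by dominated convergence.

\begin{proof}[Proof of Theorem \ref{thm:coverage}]
To treat $\bar q_M$, let $m$ be uniform on $\{M+1,\dots,2M\}$ and independent of everything else.

(i) We have $\theta<1/(p+2)$, and $J\kappa^2/M^2=n^2M^{-(2p^2+5p-2)/p}$ grows like a power of $n$. By Lemma \ref{lem:size} and \eqref{eq:widths},
$$
Z_n:=\frac{z\sigma_m(X)+|f(X)-\nu_*(X)|}{B_m}+|\Delta_m(X)|\to0\qquad\text{in probability}.
$$
By \eqref{eq:decomp}, the event $f(X)\in I_m(X)$ implies $|\sum_jc_{mj}\phi_j(X)|\le Z_n$. Now $\langle\be_m,\bv_j\rangle=Q(\lambda_j)w_j/a_j$, where $Q$ attains $\cE_m$ in \eqref{eq:poly} and depends only on $m$ and the moduli $|w_j|$. Given these, $(c_{mj})_j$ is a fixed unit vector multiplied coordinatewise by independent uniform signs. Hence, for every $u>0$,
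$$
\bar q_M\le\omega(u)+\PP(Z_n>u).
$$
Let $n\to\infty$ and then $u\to0$. For $\theta<2p/(3p^2+5p-2)$, the same argument applies to every deterministic sequence $m$, by the second part of Lemma \ref{lem:size}.

(ii) Whp we have $\cE_M\le n^{-c}M^2$. This follows from Proposition \ref{prop:safe} and (G1) if $\theta>1/(p+2)$, and from Lemma \ref{lem:up} if $\theta>2p/(2p^2+5p-2)$. By \eqref{eq:decomp}, $\|\nu_m-\nu_*\|_2^2\le B_m^2\le\|\br_m\|^2/N$. By \eqref{eq:peak} and \eqref{eq:varup}, $\|\br_m\|^2\lesssim nM^{-p}(\cE_m-\cE_{m+1})$. Summing over the block gives, whp,
$$
\frac1M\sum_{M<m\le2M}\|\nu_m-\nu_*\|_2^2\lesssim M^{-1-p}\cE_M\le n^{-c}M^{1-p}.
$$
Compare this bound and \eqref{eq:widths} with \eqref{eq:varlow}. Both $\nu_m(X)-\nu_*(X)$ and $f(X)-\nu_*(X)$ are $o_{\PP}(\sigma_m(X))$, so $\bar q_M\to1$. If $\theta>1/(p+2)$, then $\cE_M\to0$ in probability. In that case \eqref{eq:tau} gives $\nu_m(X)-\nu_*(X)=o_{\PP}(\sigma_m(X))$ for every deterministic sequence $m$, with no averaging.

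(iii) Apply \eqref{eq:varup} with $M=m$. For fixed $x\in(0,1)$ it gives $\tau_m^2(x)\lesssim m^{1-p}=o(\sigma_*^2(x))$ whp. Also $\cE_m\to0$ in probability, by Proposition \ref{prop:safe}. So $\sigma_m(x)/\sigma_*(x)\to1$ and, by \eqref{eq:tau}, $(\nu_m(x)-\nu_*(x))/\sigma_*(x)\to0$ in probability. Hence $q_m\to1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
For $p\le2$ we have $J\ge M^2$. Lemma \ref{lem:size} with $\beta=0$ and \eqref{eq:decomp} show that whp, for all but $o(M)$ iterations,
$$
\|\nu_m-\nu_*\|_2^2\ge B_m^2/2\ge\ell^{-C}M^{1-p}\min\{M^p,\kappa\}.
$$
The minimum grows like a power of $n$, so the first claim follows from \eqref{eq:widths}.

Let $\mathbb H$ be the reproducing kernel Hilbert space and $\mathbf h=\bA^{-1}\bk(x)$. Expanding the squares shows that $\sigma_*^2(x)=\|k(x,\cdot)-\sum_ih_ik(x_i,\cdot)\|_{\mathbb H}^2+\|\mathbf h\|^2$. The first term controls the bias of $\nu_*(x)$ and the second is its variance. Thus $E_{f_0}(\nu_*(x)-f_0(x))^2\le(1+\|f_0\|_{\mathbb H}^2)\sigma_*^2(x)$. By \eqref{eq:widths}, $\|\nu_*-f_0\|_2^2=o(M^{1-p})$ in probability, and the triangle inequality gives the second claim.
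\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recentre}]
By Lemma \ref{lem:spec}, \eqref{eq:tildeE} and Lemma \ref{lem:up}, for every $m\ge M$,
$$
\EE\|\tilde\nu_m-\nu_*\|_2^2\le\EE\tilde\cE_M/N\lesssim J^{1-p}\le n^{-c}M^{1-p}.
$$
If $\theta<1/p$, then \eqref{eq:varlow} and \eqref{eq:widths} give $f(X)-\tilde\nu_m(X)=o_{\PP}(\sigma_m(X))$, so $\tilde q_m\to1$. If $\theta>1/p$, then $M^{1-p}=o(n^{1/p-1})$. Hence $\tilde\nu_m(X)-\nu_*(X)=o_{\PP}(\sigma_*(X))$ and, by \eqref{eq:varup}, $\sigma_m(X)/\sigma_*(X)\to1$ in probability. Therefore $\tilde q_m\to1-\delta$.
\end{proof}

\end{document}
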